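# Uniqueness of the leptonic extra $Z$ for an arbitrary Higgs sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extensions of the standard model by a gauged $U(1)_X$ with rational charges and no new fermions are studied. Left- and right-handed charges are independent, their size is unrestricted, and no Yukawa coupling is assumed. It is proved that if the quark charges are family universal, anomaly cancellation alone forces $X$ to be a combination of hypercharge and one difference $L_i-L_j$ of family lepton numbers. More generally, all models that distinguish the families in at most two of the five fermion species are classified, and exactly three are found. With three such species there are infinitely many. The proof determines the rational points of three curves of genus four. It follows that every other purely leptonic $U(1)_X$ remains anomalous when one or two right-handed neutrinos are added.

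## 1 Introduction

The standard model (SM) Lagrangian conserves three family lepton numbers, and any one of the differences $L_e-L_\mu$, $L_e-L_\tau$, $L_\mu-L_\tau$ can be gauged without new fermions [1]. These are often quoted as the only leptonic possibilities. The usual argument gives the same charge to the two chiralities of each charged lepton, as is required when a single neutral Higgs doublet generates all the masses. The cubic anomaly then factorizes and the result is immediate.

Dutta, Joshipura and Vijaykumar [2] allowed further doublets charged under $U(1)_X$ and studied the resulting flavor violation. They wrote the anomaly conditions for independent left- and right-handed charges $l_i$ and $r_i$:

$$
\sum_i l_i=\sum_i r_i=0,\qquad \sum_i l_i^2=\sum_i r_i^2,\qquad 2\sum_i l_i^3=\sum_i r_i^3 . \tag{1}
$$

They observed that permutations of $(1,0,-1)$ solve these equations, and they classified the models built on this solution. They did not show that it is the only one. With charged doublets the lepton masses no longer require $l_i=r_i$, so any further solution would give a new class of models.

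To our knowledge, later work has left this question open. Ref. [3] treats combinations of hypercharge and the accidental symmetries of the SM. The anomaly-free atlas [4] solves the case of two charged families, and for three families it lists the solutions with integer charges of magnitude at most 10. Chiral lepton charges do occur in that range once three right-handed neutrinos are added [5]. Ref. [6] solves the conditions that do not involve SM singlets and shows that five singlets always suffice to cancel the remaining anomalies. Ref. [7] parametrizes all solutions with three right-handed neutrinos. Asking which of these have neutral quarks and neutral singlets leads back to eq. (1).

Here we solve eq. (1) completely, as part of a larger classification. We assume that

(*a*) the chiral fermions are those of the SM;

(*b*) the charges are rational, as they may be taken to be when the gauge group is compact;

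(*c*) the charges are family dependent in at most two of the five species $Q,u,d,L,e$.

Nothing is assumed about the scalars. The solutions that survive have small charges and are covered by the scan of ref. [4]. What is new is the proof that there are no others, however large the charges. The use of a classical Diophantine theorem to restrict charges has a precedent in the derivation of hypercharge from Fermat's cubic [8].

Section 2 states the classification and reduces it to three cases. Section 3 settles the leptonic case and section 4 the two cases with quarks. Section 5 gives the consequences for model building, and section 6 is a summary.

## 2 Possible Extensions

Let $X_s$ be the diagonal $3\times3$ charge matrix of species $s$. The doublets $Q,L$ are left-handed and the singlets $u,d,e$ are right-handed. We call a species *universal* if $X_s$ is a multiple of the identity. With $t_s={\rm tr}\,X_s$, the anomaly conditions are [4]

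$$
\begin{gathered}
2t_Q-t_u-t_d=0,\qquad 3t_Q+t_L=0,\\
t_Q+3t_L-8t_u-2t_d-6t_e=0,\qquad 6t_Q+2t_L-3t_u-3t_d-t_e=0,
\end{gathered} \tag{2}
$$

$$
\begin{gathered}
{\rm tr}\,(X_Q^2-2X_u^2+X_d^2-X_L^2+X_e^2)=0,\\
{\rm tr}\,(6X_Q^3+2X_L^3-3X_u^3-3X_d^3-X_e^3)=0 .
\end{gathered} \tag{3}
$$

They are preserved by rescaling $X$, by permuting the families within any one species, and by adding a multiple of the hypercharge $Y$. We identify solutions related in these ways, and write $T={\rm diag}(1,0,-1)$.

**Classification.** *Under assumptions (a)–(c), every anomaly-free $X$ that is not a multiple of $Y$ is equivalent to exactly one of the following.*

| Model | $X_L$ | $X_e$ | $X_Q$ | $X_d$ | $X_u$ |
|---|---|---|---|---|---|
| (*i*) | $T$ | $T$ | 0 | 0 | 0 |
| (*ii*) | $T$ | 0 | $T$ | 0 | 0 |
| (*iii*) | $T$ | 0 | 0 | $T$ | 0 |

*In particular, if the quarks are universal, then $X$ is a linear combination of $Y$ and $L_i-L_j$ after the right-handed leptons are suitably labelled.*

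The three models clearly satisfy eqs. (2) and (3), so only completeness has to be shown.

Eq. (2) gives $(t_Q,t_u,t_d,t_L,t_e)\propto(1,4,-2,-3,-6)$, which is the direction of hypercharge. By subtracting a multiple of $Y$ we can therefore make every $X_s$ traceless. A universal species then has $X_s=0$. Put

$$
A_s=\tfrac12\,{\rm tr}\,X_s^2,\qquad B_s=\det X_s=\tfrac13\,{\rm tr}\,X_s^3 .
$$

The charges of species $s$ are the roots of $\lambda^3-A_s\lambda-B_s$, and eq. (3) becomes

$$
A_Q+A_d+A_e=A_L+2A_u,\qquad 6B_Q+2B_L=3B_u+3B_d+B_e . \tag{4}
$$

Since $A_s>0$ whenever $X_s\ne0$, a non-zero solution needs one charged species $s\in\{Q,d,e\}$ and one of $L,u$. By (*c*) there are no others.

The second species cannot be $u$. Up to a rational square, a non-zero $A$ has the form $m^2+mn+n^2$ with coprime integers $m,n$, and this number is odd. The power of 2 in $A$ is thus even, which excludes $A_s=2A_u$. We are left with

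$$
A_s=A_L,\qquad B_s=kB_L,\qquad
k=\begin{cases}2,& s=e,\\ -1/3,& s=Q,\\ 2/3,& s=d.\end{cases} \tag{5}
$$

If $B_L=0$, each of the two triples contains a zero, and $A_s=A_L$ makes them permutations of the same multiple of $(1,0,-1)$. These are models (*i*)–(*iii*). It remains to prove that **eq. (5) has no rational solution with $B_L\neq0$.**

For each $k$, eq. (5) is a smooth intersection of a quadric and a cubic in projective three-space, hence a curve of genus four. Near the points already found it has real and $p$-adic points with $B_L\ne0$, for every prime $p$. A test of local solubility therefore cannot give the result.

Assumption (*c*) is the weakest of its kind that gives a finite list. To see this, take $X_s=c_sT$ for three species, so that the cubic anomaly vanishes. Unless the species are $Q,d,e$, the quadratic condition is one of the conics

$$
x^2+y^2=z^2,\qquad x^2+y^2=2z^2,\qquad x^2+2y^2=z^2,
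$$

and each of these has infinitely many rational points.

## 3 The Leptonic $U(1)_X$

The case $k=2$ is eq. (1). We shall reduce it to Euler's equation $x^3+y^3=2z^3$ over the field $K=\mathbb Q(\sqrt{-3})$. This field contains $\omega=e^{2\pi i/3}$.

### 3.1 Euler's equation

We need the following classical fact:

$$
x,y,z\in K,\quad z\ne0,\quad x^3+y^3=2z^3\quad\Longrightarrow\quad x^3=y^3=z^3 . \tag{6}
$$

It follows from Euler's theorem that $\eta^2=\xi^3+1$ has finitely many rational points [9], by standard properties of elliptic curves [10].

The substitution $\xi=24z/(x+y)$, $\eta=72(x-y)/(x+y)$ turns the cubic into $\eta^2=\xi^3-1728$. Since $-1728=(2\sqrt{-3})^6$, this is isomorphic over $K$ to $\eta^2=\xi^3+1$. Its rank over $K$ is the sum of the ranks over $\mathbb Q$ of $\eta^2=\xi^3+1$ and its twist $\eta^2=\xi^3-27$. These two curves are 3-isogenous over $\mathbb Q$, so both ranks vanish.

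The group of $K$-points is thus finite, and it injects into the reduction at a prime above 7. The curve $\eta^2=\xi^3+1$ has 12 points over $\mathbb F_7$. The cubic already has three projective points with $z=0$ and nine with $x^3=y^3=z^3$, so it has no others. This proves (6).

### 3.2 Factorization of the charges

Suppose that eq. (1) has a rational solution with $B_L\neq0$. Rational triples with zero sum can be written as

$$
l_j=\omega^jz+\omega^{-j}\bar z,\qquad r_j=\omega^jw+\omega^{-j}\bar w,\qquad z,w\in K .
$$

Then $A_L=3z\bar z$ and $B_L=z^3+\bar z^3$, and likewise for $w$. The conditions read

$$
w\bar w=z\bar z,\qquad {\rm Re}\,w^3=2\,{\rm Re}\,z^3\neq0 .
$$

The first one gives $w/z=\bar\beta/\beta$ for some $\beta\in K$. Indeed, one may take $\beta=1+\bar w/\bar z$, or $\beta=\sqrt{-3}$ if $w=-z$. With $\alpha=z/\beta$ we have $z=\alpha\beta$ and $w=\alpha\bar\beta$. Write

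$$
\alpha^3=p_1+q_1\sqrt{-3},\qquad \beta^3=p_2+q_2\sqrt{-3}.
$$

Then ${\rm Re}\,z^3=p_1p_2-3q_1q_2$ and ${\rm Re}\,w^3=p_1p_2+3q_1q_2$. The cubic condition becomes $p_1p_2=9q_1q_2$, which gives ${\rm Re}\,z^3=6q_1q_2$. All four numbers are therefore non-zero, and

$$
\frac{q_1}{p_1}\cdot\frac{q_2}{p_2}=\frac19 . \tag{7}
$$

Eq. (7) is symmetric in $\alpha$ and $\beta$. It is also unchanged when either is multiplied by a non-zero rational number or by $\omega$. We use this freedom to bring each of them to the form

$$
\gamma=m+n\sqrt{-3},\qquad m,n\ \text{coprime integers of opposite parity}. \tag{8}
$$

Rescaling makes $m,n$ coprime integers. If both are odd, one of $\omega^{\pm1}\gamma/2$ has integer coordinates and odd norm $(m^2+3n^2)/4$. Removing any common factor from it gives the form (8).

The cube of (8) is $p+q\sqrt{-3}$, where

$$
p=m(m^2-9n^2),\qquad q=3n(m^2-n^2).
$$

Let $v_3$ denote the exponent of 3 in a rational number. There are two types of $\gamma$.

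*Type I: $3\nmid m$.* Here $3\nmid p$ and $9\mid q$, so $v_3(q/p)\ge2$. Moreover $p$ and $q$ are coprime. A common prime factor would divide $p^2+3q^2=(m^2+3n^2)^3$. It could not be 2 or 3, and it could not divide $n$. Since it divides $q$, it would divide $m^2-n^2$, and hence also $(m^2+3n^2)-(m^2-n^2)=4n^2$. This is impossible.

*Type II: $3\mid m$.* Here $\gamma=\sqrt{-3}\,\gamma'$, where $\gamma'=n-(m/3)\sqrt{-3}$ is of type I. If $\gamma'^3=p'+q'\sqrt{-3}$, then $\gamma^3=9q'-3p'\sqrt{-3}$. Hence

$$
\frac qp=-\frac{p'}{3q'},\qquad v_3(q/p)\le-3 . \tag{9}
$$

By eq. (7), the two valuations add up to $-2$. One of $\alpha,\beta$ is therefore of type I and the other of type II. By symmetry, let $\alpha$ be of type I and let $\beta=\sqrt{-3}\,\beta'$, with $\beta'^3=p'+q'\sqrt{-3}$. Eqs. (7) and (9) give

$$
\frac{q'}{p'}=\frac{-3q_1}{p_1}.
$$

Both fractions are in lowest terms, the second because $3\nmid p_1$. After changing the sign of $\beta'$ if necessary, we obtain

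$$
\beta'^3=p_1-3q_1\sqrt{-3}=2\bar\alpha^3-\alpha^3 .
$$

Thus $\alpha^3+\beta'^3=2\bar\alpha^3$, and (6) gives $\alpha^3=\bar\alpha^3$. This means $q_1=0$, a contradiction. Model (*i*) is the only leptonic solution.

## 4 Models with Family-Dependent Quark Charges

Suppose that eq. (5) has a rational solution with $B_L\neq0$, for $s=Q$ or $d$. Scale the charges so that the $l_i$ are integers with no common factor. They are non-zero, and they are pairwise coprime because their sum vanishes. Write $A=A_L$ and $B=B_L$. Then

$$
l_i^2-A=B/l_i . \tag{10}
$$

The right-hand side is the product of the other two charges, so $A$ is coprime to each $l_i$. Also $A\ge3$, since three non-zero integers with zero sum cannot all be $\pm1$.

Let $V$ be the product of the three differences of the charges of species $s$. It is rational, and the discriminant formula gives $V^2=4A^3-27k^2B^2$. Define

$$
x_i=\frac{A}{l_i^2},\qquad y_i=\frac{V}{l_i^3}.
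$$

By eq. (10), $1-x_i=B/l_i^3\ne0$. Each family thus gives a rational point lying on both

$$
y^2=4x^3-27k^2(x-1)^2\qquad\text{and}\qquad y=\frac VB\,(1-x). \tag{11}
$$

### 4.1 Left-handed quarks

For $k=-1/3$ the cubic in eq. (11) is $y^2=4x^3-3(x-1)^2$. With $y=2\eta+x+1$ it becomes

$$
\eta^2+x\eta+\eta=x^3-x^2+x-1 .
$$

This is curve 54b1 of Cremona's tables, which has rank zero and torsion of order three [11]. Its finite rational points are $(x,\eta)=(1,0)$ and $(1,-2)$. Both have $x=1$, whereas $x_i\neq1$. Model (*ii*) is therefore the only solution for $s=Q$.

### 4.2 Right-handed down quarks

For $k=2/3$ we halve $y$ and obtain three collinear rational points $P_i=(x_i,y_i/2)$ on

$$
E:\quad y^2=f(x)=x^3-3x^2+6x-3 .
$$

The three points are distinct. If $l_i=-l_j$, the third charge would vanish. If $l_i=l_j$, the charges would be $\pm(1,1,-2)$ up to order, which gives the impossible value $V^2=60$. In the group law of $E$ we therefore have

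$$
P_1+P_2+P_3=O. \tag{12}
$$

This curve has infinitely many rational points, so the argument of section 4.1 is not available. We use the idea of Dem'janenko and Manin [12] and compare heights. The three $x_i$ have the same numerator $A$, so the $P_i$ have nearly equal heights. In a group of rank one this conflicts with eq. (12).

(*i*) *The rank of $E(\mathbb Q)$ is at most one.*

Let $\theta$ be a root of $f$ and put $F=\mathbb Q(\theta)$. The polynomial $f$ is Eisenstein at 3 and has discriminant $-135=-3^3\cdot5$, so the ring of integers of $F$ is $\mathbb Z[\theta]$. The Minkowski bound is $(8/9\pi)\sqrt{135}<4$. The prime 2 is inert, and the only prime above 3 is $(\theta)$. Hence $F$ has class number one. Its unit group has rank one and $-1$ has norm $-1$, so the units of norm $+1$ form two classes modulo squares.

The map $(x,y)\mapsto x-\theta$ embeds $E(\mathbb Q)/2E(\mathbb Q)$ in $F^\times/F^{\times2}$ [13]. Write a finite rational point as

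$$
x=a/b^2,\qquad y=c/b^3,\qquad a,b,c\in\mathbb Z,\quad \gcd(a,b)=1 .
$$

The norm of $a-b^2\theta$ is $c^2$. Suppose a prime ideal above $p$ divides $a-b^2\theta$. Then $p\nmid b$, and $\theta\equiv a/b^2$ modulo this ideal. The ideal is thus determined by $p$ and has degree one. Its exponent in $a-b^2\theta$ equals that of $p$ in $c^2$, which is even.

It follows that $a-b^2\theta$ is a square times a unit of norm $+1$. Hence $|E(\mathbb Q)/2E(\mathbb Q)|\le2$, which proves the claim.

(*ii*) *No cancellation occurs when a rational point is doubled.*

Since $f$ is irreducible, there is no rational point of order two. The duplication formula is

$$
x(2P)=\frac{f'(x)^2-4(2x-3)f(x)}{4f(x)}=\frac{a^4-12a^2b^4+24ab^6}{4b^2c^2}. \tag{13}
$$

Suppose a prime $p$ divides both the numerator and the denominator of the last fraction. Then $p\nmid b$, so $x$ is $p$-integral.

If $p=2$, then $a$ is even, and $f(x)=x^3-3(x-1)^2\equiv5\pmod 8$ is not a square.

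If $p$ is odd, then $f(x)\equiv f'(x)\equiv0\pmod p$, so $p$ divides 135. The multiple root is $x\equiv0$ for $p=3$ and $x\equiv3$ for $p=5$. We have $f(0)=-3$, $f'(0)=6$ and $f(3)=f'(3)=15$. Hence $f(x)\equiv-3\pmod 9$ in the first case and $f(x)\equiv15\pmod{25}$ in the second. Again $f(x)$ is not a square.

The last fraction in eq. (13) is therefore in lowest terms.

(*iii*) *The canonical height is close to $\log a$.*

The function $f$ is increasing and $f(2/3)<0$, so every finite real point has $x>2/3$. Thus $h(P)=\log a$ differs from the usual logarithmic height of $x$ by a bounded amount. The limit

$$
\hat h(P)=\lim_{n\to\infty}4^{-n}h(2^nP)
$$

is then the canonical height, up to normalization. It is a non-negative quadratic form on $E(\mathbb Q)$ [10].

By (*ii*),

$$
h(2P)-4h(P)=\log\left(1-12t^2+24t^3\right),\qquad t=1/x\in(0,3/2).
$$

On $[0,3/2]$ this polynomial has its minimum $5/9$ at $t=1/3$ and its maximum $55$ at $t=3/2$. Applying the identity to $P,2P,4P,\dots$ and summing with weights $\frac14,\frac1{16},\frac1{64},\dots$ gives

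$$
\tfrac13\log\tfrac59\ \le\ \hat h(P)-h(P)\ \le\ \tfrac13\log55 . \tag{14}
$$

We now combine these facts. By (*i*), there are a homomorphism $N:E(\mathbb Q)\to\mathbb Z$ and a constant $C\ge0$ such that $\hat h(P)=C\,N(P)^2$. By eq. (12), the three integers $N(P_i)$ add up to zero. The largest of their absolute values is then the sum of the other two, so

$$
\max_i\hat h(P_i)\ \ge\ 4\min_i\hat h(P_i).
$$

On the other hand, $x_i=A/l_i^2$ is in lowest terms, so $h(P_i)=\log A$ for every $i$. Eq. (14) gives

$$
\log A+\tfrac13\log55\ \ge\ 4\log A+\tfrac43\log\tfrac59 ,
$$

that is,

$$
A^9\le55\,(9/5)^4<578 .
$$

This contradicts $A\ge3$. Model (*iii*) is the only solution for $s=d$, and the classification is proved.

## 5 Consequences for Leptonic Models

### 5.1 Constraints on flavor violation

Let the quarks be universal, and remove the hypercharge component of $X$. By section 3 we may normalize the charges to $X_L=X_e=T$. A Higgs doublet can then have a renormalizable Yukawa coupling to leptons only if its charge is $0$, $\pm1$ or $\pm2$. The charge assignments considered in ref. [2] are thus exhaustive, even when $X$ is not assumed to be a combination of lepton numbers.

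Whatever generates the lepton masses, the tree-level couplings of the $U(1)_X$ gauge field to the mass eigenstates are $\kappa_a=U_aTU_a^\dagger$, with $a=L,R$ and $U_a$ unitary. They obey

$$
\kappa_a^3=\kappa_a,\qquad {\rm tr}\,\kappa_a=0,\qquad
\sum_{i<j}|\kappa_{aij}|^2=1-\tfrac12\sum_i\kappa_{aii}^2 .
$$

These relations fix the total flavor-violating strength in terms of the diagonal couplings. They hold in every non-trivial model that satisfies (*a*) and (*b*) and has universal quarks. Mass and kinetic mixing with the SM gauge bosons add only family-universal terms to the couplings.

### 5.2 Constraints on right-handed neutrinos

Now add $n$ right-handed singlets with rational charges $\nu_j$, keeping the quarks neutral. The $SU(2)^2X$, $Y^2X$ and $YX^2$ anomalies do not involve the singlets. They still require $t_L=t_e=0$ and $A_L=A_e$. The remaining conditions are

$$
\sum_j\nu_j=0,\qquad \sum_j\nu_j^3=3\Delta,\qquad \Delta=2B_L-B_e .
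$$

For $n\le2$ the first equation implies $\sum_j\nu_j^3=0$. Then $\Delta=0$ and section 3 applies. **Any non-zero lepton charges other than those of $L_i-L_j$ therefore need at least three right-handed neutrinos.** In particular, the uniqueness extends to the minimal seesaw model with two singlets.

The bound is attained. A chiral example from ref. [5] has $l=(-7,0,7)$, $r=(-8,3,5)$ and $\nu=(-5,-3,8)$.

For given traceless $X_L,X_e$ with $A_L=A_e$ and $\Delta\ne0$, three singlets suffice exactly when $\nu_1\nu_2(\nu_1+\nu_2)=-\Delta$ has a rational solution. Four always suffice, with the charges

$$
\left(\tfrac\Delta2+1,\ \tfrac\Delta2-1,\ -\tfrac\Delta2,\ -\tfrac\Delta2\right)
$$

used in ref. [6]. The minimal number of singlets is thus 0, 3 or 4.

### 5.3 Irrational charges

Assumption (*b*) cannot be dropped. The real charges

$$
l_j=2\cos\left(\varphi+\tfrac{2\pi j}3\right),\qquad r_j=2\cos\left(\varphi'+\tfrac{2\pi j}3\right),\qquad \cos3\varphi'=2\cos3\varphi
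$$

form a continuous family of solutions of eq. (1). By section 3, they are incommensurate whenever $\cos3\varphi\neq0$.

Such a model needs at least four Higgs doublets if all charged fermions acquire their masses at tree level. To see this, note that a non-singular lepton mass matrix requires doublets of charges $\delta_i=l_i-r_i$, for some labelling of the $r_i$. These charges satisfy $\sum_i\delta_i=0$.

If some $\delta_i$ vanishes, the linear and quadratic conditions in eq. (1) make $r$ a permutation of $l$. If two of them are equal and non-zero, say $\delta\propto(1,1,-2)$, then $\sum_i\delta_i(l_i+r_i)=0$ gives $r_3=-l_3$, and $r$ is a permutation of $-l$. In both cases $B_e=\pm B_L$, which together with $B_e=2B_L$ forces $B_L=0$.

A solution with $B_L\ne0$ therefore needs three distinct non-zero doublet charges, in addition to the neutral doublet that gives mass to the quarks.

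## 6 Summary

We have determined all anomaly-free $U(1)_X$ extensions of the SM that have rational charges, no new fermions, and family dependence in at most two species. There are three. Each acts as ${\rm diag}(1,0,-1)$ on the lepton doublets and on one of $e$, $Q$, $d$.

For leptons this completes the classification of ref. [2]. The uniqueness of $L_i-L_j$ follows from anomaly cancellation with no condition on the Yukawa couplings and no bound on the charges. For neutral quarks it survives the addition of two right-handed neutrinos.

The limits of the result are sharp. Infinitely many solutions appear with a third family-dependent species or with irrational charges, and new leptonic solutions appear with a third right-handed neutrino. We have not updated the numerical limits of ref. [2], which depend on the scalar sector.
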